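# A complete Widder theory for the fractional porous medium equation, and uniqueness for signed measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\rho u_t+(-\Delta)^s u^m=0$ in $\mathbb R^d$, with $m>1$ and a rough density $\rho$. We prove that every nonnegative distributional solution has an initial trace and is determined by it, without assuming finite mass, finite energy or boundedness. We characterize the Radon measures that occur as traces and determine the lifespan up to constants. For $d>2s$ we also prove well-posedness for finite signed measures.

## 1. Introduction

Let $d\ge1$, $0<s<1$, $m>1$, $m'=m/(m-1)$, $L=(-\Delta)^s$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We consider

$$\rho(x)u_t+L(u^m)=0\quad\text{in }\mathbb R^d\times(0,T),\tag{1.1}$$

where $\rho$ is measurable and

$$c_0\langle x\rangle^{-\gamma}\le\rho(x)\le C_0|x|^{-\gamma},\qquad 0\le\gamma<\min\{2s,d\}.\tag{1.2}$$

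Put $\omega=\langle x\rangle^{-d-2s}$, $\|f\|_\omega=\int|f|\omega$ and $\|f\|_\rho=\int|f|\rho$. The corresponding spaces are $L^1_\omega$ and $L^1_\rho$.

A **solution** on $(0,T)$ is a function $u\ge0$ with

$$\rho u\in L^1_{\rm loc}(\mathbb R^d\times(0,T)),\qquad u^m\in L^1_{\rm loc}((0,T);L^1_\omega),$$

that satisfies (1.1) in distributions. These are just the conditions needed to write the equation. A Radon measure $\mu$ is the **trace** of $u$ if $\operatorname{ess\,lim}_{t\to0}\int\rho u(t)\varphi=\int\varphi\,d\mu$ for all $\varphi\in C_c(\mathbb R^d)$. Measures are nonnegative unless called signed.

### Previous results

Grillo, Muratori and Punzo [GMP1] proved existence, uniqueness and existence of traces for *finite nonnegative* measures. Their solutions are finite-mass energy solutions, bounded for positive times. They assume $d>2s$, $\gamma<2s$ and $\gamma\le d-2s$, and their weights satisfy (1.2).

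For $\rho\equiv1$ and $m>1$, the best further results I know are the following.

- The problem is well posed for $L^1$ data [PQRV] and for Dirac masses [V]. Traces were studied in [BV1].
- Bounded distributional solutions are unique [TEJ, GMP2].
- Ruiz-Cases [R] recovers uniqueness for finite nonnegative measures.
- For $d>2s$, solutions exist for data $u_0\ge0$ with $\int u_0\langle x\rangle^{2s-d}<\infty$, and they are unique among limits of monotone approximations [CGM].

A *Widder theory* is a bijection between nonnegative solutions and an explicit class of measures. It is known for $s=1$ [AC, BCP, P, DK], recently also with rough weights [GMPS]. For $s<1$ it is known when $m=1$ [BPSV, BSV] and, in a weighted class, when $(d-2s)/d<m<1$ [R]. To my knowledge no such theory was available for $s<1<m$, nor was uniqueness for signed measures, even when $\rho\equiv1$.

### New results

For $y\ne0$ let $\Gamma(y,r)=r^d(|y|^{-m\gamma}r^{2s})^{1/(m-1)}$. Given a Radon measure $\mu$, define

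$$r_\mu(y)=\sup\{0<r\le|y|/20:\ \mu(\bar B_r(y))\ge\Gamma(y,r)\},\qquad d\mu^\sharp=r_\mu^{2s}\,d\mu ,$$

with $\sup\emptyset=0$. The function $r_\mu$ is upper semicontinuous, and the supremum is attained when it is positive. For $R\ge1$ set

$$\Lambda(R)=\begin{cases}1,&m\gamma<2s,\\ \log(eR),&m\gamma=2s,\\ R^{m\gamma-2s},&m\gamma>2s,\end{cases}\qquad \vartheta(R)=\Lambda(R)^{-1/(m-1)}.$$

For a measure or a nonnegative function $\nu$, set

$$\mathcal T(\nu;R)=\int_{|x|>R}\frac{d\nu(x)}{|x|^{d+2s}},\qquad \ell(\nu)=\limsup_{R\to\infty}\frac{\mathcal T(\nu;R)}{\vartheta(R)} .$$

Let $T(\mu)\in[0,\infty]$ be the supremum of those $T$ for which a solution on $(0,T)$ with trace $\mu$ exists. Unless indicated otherwise, constants $c,C>0$ depend only on $d,s,m,\gamma,c_0,C_0$.

**Theorem 1.** *Assume (1.2).*

1. *Every solution is locally bounded in $\mathbb R^d\times(0,T)$ and has a trace.*
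2. *If two solutions on $(0,T)$ have traces $\mu_1\le\mu_2$, then $u_1\le u_2$. In particular, a solution is determined by its trace.*
3. *$T(\mu)>0$ if and only if $\ell(\mu^\sharp)<\infty$, and $T(\mu)=\infty$ if and only if $\ell(\mu^\sharp)=0$. Moreover,*
$$c[\mu]^{1-m}\le T(\mu)\le C[\mu]^{1-m},\qquad [\mu]:=\inf\{\lambda>0:\ \ell((\mu/\lambda)^\sharp)\le1\}.$$

**Corollary 2.**

1. *Let $m\gamma<2s$, for instance $\rho\equiv1$. Every solution extends to all $t>0$, and the traces are exactly the Radon measures with*
$$\int_{|y|>1}\frac{r_\mu(y)^{2s}}{|y|^{d+2s}}\,d\mu(y)<\infty .$$
2. *Let $m\gamma>2s$ and $n_*=d-\gamma+\frac{2s-\gamma}{m-1}$. Then*
$$T(\mu)\asymp\Big(\limsup_{R\to\infty}R^{-n_*}\mu(B_R)\Big)^{1-m}.$$

Thus for $\rho\equiv1$ there is no finite-time blow-up, in contrast with the case $s=1$. Nor does the growth rate of $\mu(B_R)$ decide solvability, as the following examples show. Let $\rho\equiv1$ and $n_*=d+2s/(m-1)$.

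- For $\mu=\langle x\rangle^pdx$ with $0\le p<2s/(m-1)$, we have $r_\mu(y)^{2s}\asymp|y|^{p(m-1)}$ at infinity. So $\mu$ is a trace exactly when $p<2s/m$.
- For $\mu=\sum_{j\ge1}2^{jq}\delta_{2^je_1}$ with $0<q<n_*$, we have $r_\mu(2^je_1)=2^{jq/n_*}$ for large $j$. So $\mu$ is a trace exactly when $q<n_*(d+2s)/(n_*+2s)$. This threshold lies strictly between $d$ and $d+2s/m$.

For signed functions write $u^m=|u|^{m-1}u$. Let $\mathcal S$ be the set of signed distributional solutions of (1.1) that belong to $L^\infty(0,\infty;L^1_\rho)$ and to $L^\infty(\mathbb R^d\times(\tau,\infty))$ for every $\tau>0$. This is the class of [GMP1] with the sign and energy conditions removed. Narrow convergence means convergence against bounded continuous functions.

**Theorem 3.** *Assume (1.2) and $d>2s$. Every $u\in\mathcal S$ belongs to $C((0,\infty);L^1_\rho)$, and $\rho u(t)$ converges narrowly to a finite signed measure $\mu$ as $t\to0$. The map $u\mapsto\mu$ is a bijection from $\mathcal S$ onto the finite signed measures. Moreover $\rho u_\pm(t)\to\mu_\pm$ narrowly. If $v\in\mathcal S$ corresponds to $\nu$, then*

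$$\|(u(t)-v(t))_+\|_\rho\le(\mu-\nu)_+(\mathbb R^d)\qquad\text{for all }t>0.$$

In place of the duality method of [P, GMP1], we use a maximum principle for $\int_0^tu^m$ that needs only $L^1$ regularity (Section 3).

## 2. Linear preliminaries

Write $Lg(x)=c_{d,s}\,\mathrm{p.v.}\!\int(g(x)-g(y))|x-y|^{-d-2s}dy$. Splitting the integral at $|x-y|=1$ and using $\omega*\omega\le C\omega$ gives

$$|g|+|D^2g|\le\omega\quad\Longrightarrow\quad|Lg|\le C\omega.\tag{2.1}$$

Thus $L$ maps $L^1_\omega$ into distributions. Splitting instead at $|x-y|=\langle x\rangle/2$ gives

$$|Lg(x)|\le C\langle x\rangle^{2-2s}\sup_{B_{\langle x\rangle/2}(x)}|D^2g|+C\frac{|g(x)|}{\langle x\rangle^{2s}}+C\int\frac{|g(y)|\,dy}{(\langle x\rangle+|y|)^{d+2s}}.\tag{2.2}$$

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\bar B_1$. Let

$$X=L^1((1+\rho)\omega\,dx)=L^1_\omega\cap L^1_{\rm loc}(\rho\,dx).$$

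We use the following classical facts about balls [La, Bu, Dy].

**(B1)** The Green function $G_B$ of a ball $B$ is a nonnegative, symmetric, positive semidefinite kernel that vanishes outside $B\times B$. It satisfies $LG_Bf=f$ in $B$ for $f\in L^1(B)$, and $G_{B_r}1=c(r^2-|x|^2)_+^s$. Also $G_B(x,y)\le C_B|x-y|^{-\sigma}$, where $\sigma=d-2s$ if $d>2s$, and $\sigma>0$ is arbitrary otherwise.

By (1.2) we may assume $\sigma+\gamma<d$. In particular, $G_B\rho$ is bounded.

**(B2)** The Poisson kernel of $B_r$ is

$$P_r(x,y)=c\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s|x-y|^{-d},\qquad|x|<r<|y|.$$

For $\varphi\in C_c^\infty(\mathbb R^d)$ one has $\varphi=G_{B_r}L\varphi+P_r\varphi$ in $B_r$. If $F\ge0$ and $P_rF(0)<\infty$, then the function $H$ equal to $P_rF$ in $B_r$ and to $F$ outside belongs to $L^1_\omega$, and $LH=0$ in $B_r$.

**(B3)** The function $h_r$ equal to $(r^2-|x|^2)^{s-1}$ in $B_r$ and to $0$ outside satisfies $Lh_r=0$ in $B_r$.

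Average $G_{B_r}(0,\cdot)$ and $P_r(0,\cdot)$ over $r\in(1/2,1)$. This gives radial functions $k$ and $\phi$ with

$$Lk=\delta_0-\phi,\qquad0\le k\le C|x|^{-\sigma}\mathbf 1_{B_1},\qquad0\le\phi\le C\omega.$$

Set $k_r=r^{2s-d}k(\cdot/r)$, $\phi_r=r^{-d}\phi(\cdot/r)$ and $\omega_r=r^{-d}\omega(\cdot/r)$. Then $Lk_r=\delta_0-\phi_r$ and $\int k_r=Cr^{2s}$.

Suppose $V\in L^1_\omega$ and $LV\le\nu$ in an open set, with $\nu$ a measure. Testing with $k_r*\varphi$ gives

$$V\le k_r*\nu+\phi_r*V\tag{2.3}$$

a.e. at distance greater than $r$ from the complement. Equality holds if $LV=\nu$, also for signed $\nu$. The functions $\phi_r*V$ and $k_r*\rho$ are locally bounded. Consequently,

$$V\ge0,\quad LV\le\nu\ \text{ in }\mathbb R^d\quad\Longrightarrow\quad\int_{B_1}\rho V\le C\big(\nu(B_2)+\|V\|_\omega\big).\tag{2.4}$$

**Lemma 2.1.** *Let $D\in L^1_\omega$ be nonpositive outside a compact subset $\Sigma$ of a ball $B$. Suppose that $LD\le f$ in $B$, where $f\in L^1_{\rm loc}(B)$, and that $f\le c_{d,s}\,\omega*D_-$ a.e. on $\{D>0\}$. Then $D\le0$.*

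*Proof.* Write $L=L'+L''$, where $L''$ has the kernel $c_{d,s}\omega(x-y)$. The kernel of $L'$ is nonnegative. Hence $L'j(g)\le j'(g)L'g$ for smooth $g\in L^1_\omega$ and smooth, convex, Lipschitz $j$.

Take $j=0$ on $(-\infty,0]$ and let $g$ be a mollification of $D$. Remove the mollification, and then let $j'\uparrow\mathbf 1_{(0,\infty)}$. This gives Kato's inequality

$$L'D_+\le\mathbf 1_{\{D>0\}}(f-L''D)\quad\text{in }B.$$

Directly from the definition, $L''D_+\le\mathbf 1_{\{D>0\}}(L''D-c_{d,s}\,\omega*D_-)$. Adding the two inequalities gives $LD_+\le0$ in $B$.

Test with $\varphi\in C_c^\infty(B)$ such that $0\le\varphi\le1$ and $\varphi=1$ on $\Sigma$. Since $L\varphi>0$ on $\Sigma$, we get $D_+=0$. ∎

## 3. Maximum principles for time integrals

In this section $T<\infty$. The first proof uses the energy of an obstacle problem, together with the idea behind the Lewy–Stampacchia inequality [LS].

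**Lemma 3.1.** *Let $Z\in W^{1,1}(0,T;X)$ with $Z(0)\le0$. Suppose that $Z(t)\le0$ outside a fixed compact subset of a ball $B$. Suppose also that there is $M$ such that, for a.e. $t$, some function $0\le g(t)\le M$ satisfies*

$$LZ(t)\le\rho g(t)\ \text{ in }B,\qquad Z_t(t)\le0\ \text{ a.e. on }B\cap\{g(t)>0\}.$$

*Then $Z\le0$.*

*Proof.* Define

$$I_t(f)=\int_B\rho fZ(t)-\frac12\int_B\rho f\,G_B(\rho f),\qquad\Phi(t)=\sup_{0\le f\le M}I_t(f).$$

Then $\Phi\ge0$ and $\Phi(0)=0$. Since $|\Phi(t)-\Phi(t')|\le M\int_B\rho|Z(t)-Z(t')|$, the function $\Phi$ is absolutely continuous.

Fix $t$ at which the hypotheses hold and both $\Phi$ and $Z$ are differentiable. The functional $I_t$ is concave and continuous on the closed, bounded, convex set $\{0\le f\le g(t)\}\subset L^2(B,\rho\,dx)$. It therefore has a maximizer $f$ in this set.

Put $D=Z(t)-G_B(\rho f)$. Optimality gives $f=g(t)$ on $\{D>0\}$ and $f=0$ on $B\cap\{D<0\}$. We have $LD\le\rho(g(t)-f)$ in $B$, and the right side vanishes on $\{D>0\}$. By Lemma 2.1, $D\le0$. Hence $fD=0$.

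For every $0\le\tilde f\le M$, concavity now gives

$$I_t(\tilde f)-I_t(f)\le\int_B\rho(\tilde f-f)D\le0.$$

So $\Phi(t)=I_t(f)$, and $t'\mapsto\Phi(t')-I_{t'}(f)$ has a minimum at $t$. It follows that

$$\Phi'(t)=\int_B\rho fZ_t(t)\le0,$$

because $\{f>0\}\subset\{g(t)>0\}$.

Thus $\Phi\equiv0$. Dividing $I_t(\varepsilon f)\le0$ by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int_B\rho fZ(t)\le0$ for all bounded $f\ge0$. ∎

The constants in the next lemma do not depend on the lower bound for $w$.

**Lemma 3.2.** *Let $R\ge1$ and $K,\varepsilon>0$. Let $Z\in W^{1,1}(0,T;X)$ and $0\le F\in L^1_\omega$ satisfy $Z(0)\le0$, $Z(t)\le F$ and $\mathcal T(F;R)\le\varepsilon$. Suppose that, for a.e. $t$,*

$$\rho w+LZ\le\varepsilon,\qquad Z_t\le Kw_+^m\qquad\text{in }B_{8R},$$

*where $w$ is bounded below on $B_{8R}\times(0,T)$ and $\rho w(t)\in L^1(B_{8R})$. Then*

$$Z(x,t)\le CKt\,\varepsilon^m\langle x\rangle^{m\gamma}\ \text{ in }B_R,\qquad\text{provided }Kt\,\varepsilon^{m-1}\Lambda(R)\le c.$$

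*Proof. Step 1: a bound in $B_{4R}$.* By Fubini's theorem there is $r\in(6R,7R)$ with

$$\int_{|y|>r}\frac{F(y)\,dy}{(|y|^2-r^2)^s|y|^d}\le C\mathcal T(F;R).$$

The extension $H$ of $F$ from (B2) then satisfies $0\le H\le C\varepsilon R^{2s}$ in $B_{4R}$.

By (2.3), $Z$ is bounded above on $B_{7R}\times(0,T)$. Since $h_r$ blows up at $\partial B_r$, for each $\delta>0$ the function

$$D=Z-H-\varepsilon G_{B_r}1-\delta h_r$$

is nonpositive outside a fixed compact subset of $B_r$. In $B_r$ we have $LD\le\rho w_-$, and $D_t\le0$ where $w_->0$. Lemma 3.1 gives $D\le0$. Letting $\delta\to0$, we obtain $Z\le C_1\varepsilon R^{2s}$ in $B_{4R}$.

*Step 2: a barrier.* Put

$$\Psi=C_1\varepsilon R^{2s}\big(1-\chi(x/R)\big)+F\mathbf 1_{\{|x|\ge4R\}},\qquad\Theta=\langle x\rangle^{m\gamma}\chi(x/3R).$$

Then $\Psi=0$ in $B_R$ and $Z\le\Psi$ outside $B_{2R}$. In $B_{3R}$ we have $L\Psi\ge-C\varepsilon$ and, by (2.2), $|L\Theta|\le C\Lambda(R)$.

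Let $D=Z-\Psi-At\Theta$ with $A>0$. As long as $At\Lambda(R)\le\varepsilon$, we have $LD\le C_2\varepsilon-\rho w\le\rho g$ in $B_{3R}$, where $g=(C_2\varepsilon/\rho-w)_+$ is bounded. Where $g>0$,

$$Z_t\le K(C_2\varepsilon/c_0)^m\langle x\rangle^{m\gamma}.$$

Choose $A=K(C_2\varepsilon/c_0)^m$. Then $D_t\le0$ where $g>0$, and Lemma 3.1 gives $D\le0$. ∎

**Proposition 3.3.** *Let $Z\in W^{1,1}(0,T;X)$ satisfy $Z(0)\le0$ and $Z(t)\le F$, where $0\le F\in L^1_\omega$ and $\ell(F)<\infty$. Suppose that, for a.e. $t$,*

$$\rho w+LZ\le0,\qquad Z_t\le Kw_+^m\qquad\text{in }\mathbb R^d,$$

*where $\rho w(t)\in L^1_{\rm loc}$ and $w$ is bounded below on each $B_R\times(0,T)$. Then $Z\le0$.*

*Proof.* Since $\ell(1)=0$, we may assume $F\ge1$. Apply Lemma 3.2 with $\varepsilon=\mathcal T(F;R)$ and let $R\to\infty$. Then $\varepsilon\to0$ while $\varepsilon^{m-1}\Lambda(R)$ stays bounded. So $Z\le0$ on a time interval whose length depends only on $K$ and $\ell(F)$. Repeating the argument finitely many times covers $[0,T]$. ∎

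## 4. Majorants and initial traces

**Definition.** Let $a>0$. A function $0\le V\in X$ is an **$a$-majorant** of a measure $\mu$ if

$$\mu\le LV+\rho f\quad\text{in }\mathbb R^d$$

for some locally bounded $f$ with $0\le f\le aV^{1/m}$.

Let $b=m'(2s-\gamma)>0$, so that $b-2s=(2s-m\gamma)/(m-1)$. For $R\ge1$ put

$$\rho_R=R^\gamma\rho(R\,\cdot),\qquad V_R=R^{-b}V(R\,\cdot),\qquad u_R(x,t)=R^{-b/m}u(Rx,t).$$

The weight $\rho_R$ satisfies (1.2) with the same constants. This scaling takes solutions and $a$-majorants for $\rho$ to solutions and $a$-majorants for $\rho_R$.

**Lemma 4.1.** *There is a structural constant $\theta>0$ such that every $a$-majorant $V$ satisfies*

$$V\ge\theta\|V\|_\omega-Ca\|V\|_\omega^{1/m}\quad\text{in }B_1,\tag{4.1}$$

$$\limsup_{R\to\infty}\|V_R\|_\omega\le Ca^{m'},\qquad\ell(V)\le Ca^{m'}.\tag{4.2}$$

*Proof.* For (4.1) we adapt a barrier argument of Silvestre [S]. Let $N=\|V\|_\omega$ and

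$$D=\theta N\chi-V-a(\theta N)^{1/m}G_{B_3}\rho.$$

Then $D\le0$ outside $B_2$, and in $B_3$

$$LD\le C\theta N+a\rho\big(V^{1/m}-(\theta N)^{1/m}\big).$$

On $\{D>0\}$ we have $V<\theta N$, so the right side is at most $C\theta N$ there. Since $D_-\ge V-\theta N$, we also have $\omega*D_-\ge cN-C\theta N$ in $B_2$. For small $\theta$, Lemma 2.1 gives $D\le0$. This proves (4.1).

Next, $\operatorname{ess\,inf}_{B_1}V_R\le R^{-b}\operatorname{ess\,inf}_{B_1}V\to0$. Applying (4.1) to $V_R$ gives the first bound in (4.2).

For the second bound, write $\mathcal T(R)=\mathcal T(V;R)$. If $m\gamma<2s$, then $\ell(V)=0$ because $V\in L^1_\omega$. If $m\gamma>2s$, use $\mathcal T(R)\le CR^{b-2s}\|V_R\|_\omega$ and $\vartheta(R)=R^{b-2s}$.

Suppose $m\gamma=2s$, so that $b=2s$. We may assume $\mathcal T(R)>0$ for all $R$. Put

$$v=\mathcal T(R)-\mathcal T(2R)\asymp\int_{1<|x|<2}V_R.$$

Test $LV_R+a\rho_RV_R^{1/m}\ge0$ with a fixed nonzero $\varphi\ge0$ supported in $\{1<|x|<2\}$. We have $L\varphi\le0$ in $B_1$ and $L\varphi\le-c|x|^{-d-2s}$ outside $B_2$. Hence $\mathcal T(2R)\le Cv+Cav^{1/m}$.

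For large $R$ the first bound in (4.2) gives $v\le Ca^{m'}$, and so $\mathcal T(R)\le Cav^{1/m}$. Therefore

$$\mathcal T(2R)^{1-m}-\mathcal T(R)^{1-m}\ge(m-1)\mathcal T(R)^{-m}v\ge ca^{-m}.$$

Summing over dyadic radii gives $\liminf_{R\to\infty}\mathcal T(R)^{1-m}/\log R\ge ca^{-m}$, as required. ∎

**Lemma 4.2.** *If $u$ is a solution and $0<t_1<t_2<T$, then $\int_{t_1}^{t_2}u^m\,dt\in L^\infty_{\rm loc}(\mathbb R^d)$.*

*Proof.* Let $\eta=\zeta^{m'}$, where $\zeta\ge0$ is Lipschitz, compactly supported in $(0,T)$, and equal to $1$ on $[t_1,t_2]$. Put $V=\int\eta u^m\,dt$ and $f=\int|\eta'|u\,dt$. Then $\rho f\in L^1_{\rm loc}$ and $LV\le\rho f$. Since $|\eta'|=m'\eta^{1/m}|\zeta'|$, Hölder's inequality gives

$$f\le m'\|\zeta'\|_{L^{m'}}V^{1/m}.\tag{4.3}$$

Choose $p>1$ with $\sigma p+\gamma<d$. Then $\sup_x\int k(x-y)^p\rho(y)\,dy<\infty$. By Young's inequality for integral kernels, $f\mapsto k*(\rho f)$ maps $L^q_{\rm loc}(\rho\,dx)$ into $L^{\tilde q}_{\rm loc}(\rho\,dx)$, where $1/\tilde q=(1/q+1/p-1)_+$.

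By (2.3) and (4.3), $f\in L^q_{\rm loc}(\rho\,dx)$ therefore implies $V,f\in L^{\tilde q}_{\rm loc}(\rho\,dx)$. Starting from $q=1$, we reach $\tilde q=\infty$ in finitely many steps. ∎

**Proposition 4.3.** *Every solution on $(0,T)$ has a trace $\mu$. The function $W(t)=\int_0^tu^m$ belongs to $W^{1,1}(0,T';X)$ for every $T'<T$, and*

$$\rho u(t)+LW(t)=\mu\quad\text{for a.e. }t.\tag{4.4}$$

*If $T',\delta>0$ and $T'+\delta<T$, then $\mu$ has an $m'\delta^{-1/m}$-majorant $V\ge W(T')$. In particular, $\ell(W(T'))<\infty$.*

*Proof.* Integrating (1.1) in time shows that $\rho u(t)$ agrees for a.e. $t$ with a vaguely continuous curve of measures $\mu_t$ such that

$$\mu_t+L\int_\tau^tu^m=\mu_\tau,\qquad0<\tau<t<T.\tag{4.5}$$

Let $\zeta$ equal $1$ up to time $T'$, decrease linearly to $0$ on $[T',T'+\delta]$, and vanish afterwards. For $0<\tau\le T'$ put

$$\eta=\zeta^{m'},\qquad a=m'\delta^{-1/m},\qquad V^\tau=\int_\tau^T\eta u^m\,dt,\qquad f=\int|\eta'|u\,dt.$$

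Averaging (4.5) against $-\eta'(t)\,dt$ gives

$$\mu_\tau=LV^\tau+\rho f.\tag{4.6}$$

By Lemma 4.2 and the computation in (4.3), $V^\tau$ is an $a$-majorant of $\mu_\tau$. The main point is to bound $\|V^\tau\|_\omega$ as $\tau\to0$.

Let $N_0=Ca^{m'}+1$, with $C$ from (4.2). With the constants of (4.1), fix $N>N_0$ so that

$$|B_1|\big(\theta N-CaN^{1/m}\big)>2^{d+2s}N_0+1.\tag{4.7}$$

*Claim.* There is $t_0\in(0,T')$, depending only on $N,a,T'$ and the structural constants, such that

$$\tau<t_0,\quad\|V^\tau\|_\omega=N\quad\Longrightarrow\quad\int_{B_1}(V^\tau-V^{t_0})\le1.$$

To prove it, let $M=\mu_\tau(B_8)$. Test (4.6) with $\chi(x/8)$. Since $LV^\tau\le\mu_\tau$ and $\rho$ is bounded outside $B_1$, estimate (2.4) gives

$$M\le CN+Ca\Big(\int_{B_{16}}\rho V^\tau\Big)^{1/m}\le CN+Ca(M+N)^{1/m}.$$

Thus $M\le M_0(N,a)$. Let $\nu=\mu_\tau|_{B_8}$ and $Z(t)=\int_\tau^tu^m-k_r*\nu$. By (4.5),

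$$\rho u+LZ=\phi_r*\nu\le Cr^{-d}M_0\quad\text{in }B_8.$$

Apply Lemma 3.2 on $(\tau,t_0)$ with $R=K=1$, $w=u$, $F=V^\tau$ and $\varepsilon=C(N+r^{-d}M_0)$. If $t_0\varepsilon^{m-1}\le c$, we obtain

$$\int_{B_1}(V^\tau-V^{t_0})\le Cr^{2s}M_0+Ct_0\varepsilon^m.$$

Choosing first $r$ and then $t_0$ small proves the claim.

The same $t_0$ works for every rescaled solution $u_R$. By (4.2), after rescaling we may therefore assume $\|V^{t_0}\|_\omega\le N_0$. Suppose $\|V^\tau\|_\omega=N$ for some $\tau<t_0$. Then the claim gives $\int_{B_1}V^\tau\le2^{d+2s}N_0+1$, which contradicts (4.1) and (4.7). By continuity in $\tau$, we conclude that $\|V^\tau\|_\omega<N$ for all $\tau<t_0$.

Undoing the scaling, $V^\tau$ increases to some $V$ in $L^1_\omega$. By (4.6), the measures $\mu_\tau$ converge in distributions, hence vaguely, to $\mu=LV+\rho f$. Estimate (2.4) gives $V\in X$. The remaining assertions follow from (4.5) and (4.2). ∎

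## 5. Uniqueness and existence

**Lemma 5.1.** *If solutions $u_1,u_2$ on $(0,T)$ have traces $\mu_1\le\mu_2$, then $W_1\le W_2$. In particular, equal traces imply $u_1=u_2$.*

*Proof.* We combine Pierre's time shift [P] with a time average and a dilation. Fix $T'<T$, and take $\lambda>1$ and $h>0$ with $\lambda T'+2h<T$. For $0\le t\le T'$ let

$$\tilde W(t)=\frac1h\int_h^{2h}W_2(\lambda t+\tau)\,d\tau,\qquad\tilde u(t)=\frac1h\int_h^{2h}u_2(\lambda t+\tau)\,d\tau.$$

Then $\rho\tilde u+L\tilde W=\mu_2$, and $\tilde W_t\ge\lambda\tilde u^m$ by Jensen's inequality. By Lemma 4.2, $\tilde u$ is bounded on each $B_R\times[0,T']$.

Put $Z=W_1-\tilde W$ and $w=u_1-\tilde u$. Then $Z(0)\le0$, $Z\le W_1(T')$ and $\rho w+LZ\le0$. Since $\lambda>1$, there is $K_\lambda$ with

$$Z_t\le(\tilde u+w_+)^m-\lambda\tilde u^m\le K_\lambda w_+^m.$$

Propositions 3.3 and 4.3 give $Z\le0$. Now let $h\to0$ and $\lambda\to1$. ∎

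**Lemma 5.2.** *Let $V$ be an $a$-majorant of $\mu$ and let $T_a=(4a)^{-m}$. Every solution on $(0,T)$ whose trace is at most $\mu$ satisfies $W(t)\le2V$ whenever $t<T$ and $t\le T_a$.*

*Proof.* Let $f$ be as in the definition of a majorant. Put $Z=W-(1+t/T_a)V$ and $w=u-2f$. For $t\le T_a$ we have $\rho w+LZ\le0$ and

$$Z_t\le2^mw_+^m+4^mf^m-V/T_a\le2^mw_+^m.$$

Apply Propositions 3.3 and 4.3. ∎

### The semigroup

We recall the standard construction, to show that (1.2) suffices for it. Functions in this subsection may change sign.

Let $\mathcal E$ be the Gagliardo form of $L$, and let $E=\{z\in L^{1+1/m}(\rho\,dx):\mathcal E(z,z)<\infty\}$. For $h>0$ and $f\in L^1_\rho\cap L^\infty$, the strictly convex, coercive functional

$$\frac h2\mathcal E(z,z)+\int\rho\Big(\frac m{m+1}|z|^{1+1/m}-fz\Big)$$

has a unique minimizer $z=v^m$ in $E$. It satisfies

$$\int\rho v\psi+h\,\mathcal E(v^m,\psi)=\int\rho f\psi\qquad(\psi\in E).$$

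Testing with $(\pm z-\|f\|_\infty^m)_+$ gives $\|v\|_\infty\le\|f\|_\infty$. Testing the difference of two such equations with $\min\{(z_1-z_2)_+/\delta,1\}$ and letting $\delta\to0$ gives

$$\|(v_1-v_2)_+\|_\rho\le\|(f_1-f_2)_+\|_\rho.$$

Thus the operator $v\mapsto\rho^{-1}L(v^m)$, defined in this variational sense with domain and range in $L^1_\rho\cap L^\infty$, has m-accretive closure in $L^1_\rho$. Its domain is dense, since it contains every $v$ with $v^m\in C_c^\infty$.

By the Crandall–Liggett theorem [CL], the implicit Euler scheme converges in $L^1_\rho$, locally uniformly in time, to a continuous contraction semigroup $S(t)$. This semigroup is odd and satisfies

$$\|(S(t)f_1-S(t)f_2)_+\|_\rho\le\|(f_1-f_2)_+\|_\rho,\qquad\|S(t)f\|_\infty\le\|f\|_\infty.$$

For $f\in L^1_\rho\cap L^\infty$, passing to the limit in the scheme shows that $u=S(\cdot)f$ satisfies (4.4) with $\mu=\rho f$. By (2.1) and (1.2),

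$$|L\chi(\cdot/R)|\le CR^{\gamma-2s}\rho\qquad(R\ge1).\tag{5.1}$$

Hence $S(t)$ conserves $\int\rho f$.

The scheme also gives $S(t)(\lambda f)=\lambda S(\lambda^{m-1}t)f$ for $\lambda>0$. Comparing $f$ with $\lambda f$ for $\lambda\ge1$ yields the Bénilan–Crandall property [BC]:

$$f\ge0\quad\Longrightarrow\quad t^{1/(m-1)}S(t)f\ \text{ is nondecreasing in }t.\tag{5.2}$$

### Measure data

**Lemma 5.3.** *Every compactly supported measure $\mu$ is the trace of a solution $U_\mu$ on $(0,\infty)$. The map $\mu\mapsto U_\mu$ preserves order, and $t^{1/(m-1)}U_\mu$ is nondecreasing in $t$.*

*Proof.* Let $M=\mu(\mathbb R^d)$, let $\mu_n$ be standard mollifications of $\mu$, and put $u_n=S(\cdot)(\mu_n/\rho)$. For each $r>0$ there is $A_r$, independent of $n$, with $\phi_r*\mu_n\le A_r\rho$.

For fixed $t$, the function $k_r*\mu_n+t(4A_r)^m$ is then a $\frac14t^{-1/m}$-majorant of $\mu_n$. By Lemma 5.2,

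$$W_n(t)\le2k_r*\mu_n+2t(4A_r)^m.\tag{5.3}$$

So $W_n(t)$ is bounded in $L^1+L^\infty$, and uniformly bounded outside a fixed ball. In particular, $\{\phi_r*W_n(t)\}_n$ is precompact in $L^1_{\rm loc}$ for each $r$.

The measure $LW_n(t)$ has total variation at most $2M$. By the equality case of (2.3), $\|W_n(t)-\phi_r*W_n(t)\|_{L^1}\le CMr^{2s}$. Thus $\{W_n(t)\}_n$ is precompact in $L^1_\omega$. Along a subsequence, $W_n(t)$ converges in $L^1_\omega$ and a.e. for every rational $t>0$.

By (5.2), for a.e. $x$ the function $W_n(x,\cdot)$ is convex in the variable $-t^{-1/(m-1)}$. Convex functions that converge on a dense set converge locally uniformly, and their derivatives converge a.e. Hence $W_n\to W$ and $u_n\to u:=(W_t)^{1/m}$ a.e.

By (5.3), $\|W(t)\|_\omega\le CMr^{2s}+CtA_r^m$ for every $r$. So $W(0+)=0$ and $W(t)=\int_0^tu^m$. Estimate (5.3) also bounds $\int_0^t\int_{B_R}\rho u_n^m$. By Vitali's theorem, $\rho u_n\to\rho u$ in $L^1(B_R\times(0,t))$.

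We can therefore pass to the limit in (4.4), and $u$ is a solution with trace $\mu$. It is unique by Lemma 5.1. Order preservation and (5.2) pass to the limit. ∎

For a general measure $\mu$, let $u^n$ be the solution with trace $\mu|_{B_n}$. The sequence $u^n$ increases. Monotone convergence in (4.4) gives the following principle.

**(M)** *If for each $t<T$ the functions $\int_0^t(u^n)^m$ are bounded by a fixed element of $X$, then $\lim_nu^n$ is a solution on $(0,T)$ with trace $\mu$.*

**Proof of Theorem 1, parts 1 and 2.** Traces exist by Proposition 4.3. Let $u$ have trace $\mu$. Lemma 5.1 gives $\int_0^t(u^n)^m\le W(t)$. By (M) and uniqueness, $u=\lim_nu^n$. Comparison now follows from Lemma 5.3. The same lemma shows that $t^{1/(m-1)}u$ is nondecreasing, so Lemma 4.2 gives local boundedness. ∎

Combining (M) with Lemma 5.2, we also obtain

$$\mu\text{ has an }a\text{-majorant}\quad\Longrightarrow\quad T(\mu)\ge(4a)^{-m}.\tag{5.4}$$

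## 6. The admissible measures

It remains to decide which measures have majorants. The function $\vartheta$ is nonincreasing and satisfies

$$\vartheta(R)\le R^{b-2s},\qquad\vartheta(r)\le C(R/r)^{2s}\vartheta(R)\quad(1\le r\le R).\tag{6.1}$$

Suppose that $\nu(\bar B_1)\le\kappa$ and $\mathcal T(\nu;R)\le\kappa\vartheta(R)$ for all $R\ge1$. Summing over dyadic annuli and using (6.1) gives

$$\int\frac{d\nu(y)}{(R+|y|)^{d+2s}}\le C\kappa\vartheta(R)\qquad(R\ge1).\tag{6.2}$$

**Proposition 6.1.** *If $V$ is an $a$-majorant of $\mu$, then $\ell(\mu^\sharp)\le C(1+a^m)\ell(V)$.*

*Proof.* Let $|y|\ge1$, $0<r\le3|y|/10$ and $\mu(\bar B_r(y))\ge\Gamma(y,r/6)$. We first show that

$$r^{2s}\mu(\bar B_r(y))\le C(1+a^m)\int_{B_{2r}(y)}V.\tag{6.3}$$

Put $A=r^{2s-d}\mu(\bar B_r(y))$ and $v=r^{-d}\int_{B_{2r}(y)}V$. The assumption gives $|y|^{-\gamma}r^{2s}\le CA^{1/m'}$. Test the majorant inequality with $\chi((x-y)/r)$, whose fractional Laplacian is nonpositive outside $B_{2r}(y)$. We get

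$$A\le Cv+Ca|y|^{-\gamma}r^{2s}v^{1/m}\le Cv+CaA^{1/m'}v^{1/m}.$$

Young's inequality proves (6.3).

Now let $R\ge4$. Apply Vitali's covering lemma to the balls $B_{2r_\mu(y)}(y)$ with $R<|y|\le2R$ and $r_\mu(y)>0$. It gives disjoint balls $B_{2r_j}(y_j)$, with $r_j=r_\mu(y_j)$, such that each of these points $y$ satisfies $r_\mu(y)\le2r_j$ and $|y-y_j|\le6r_j$ for some $j$. Therefore

$$\mu^\sharp(\{R<|y|\le2R\})\le C\sum_jr_j^{2s}\mu(\bar B_{6r_j}(y_j)).$$

If $6r_j\le|y_j|/20$, maximality of $r_j$ gives

$$\mu(\bar B_{6r_j}(y_j))<\Gamma(y_j,6r_j)\le C\mu(\bar B_{r_j}(y_j)).$$

For these indices we use (6.3) with $r=r_j$ and disjointness. The other indices have $r_j\asymp R$, so there are at most $C$ of them. For those we use (6.3) with $r=6r_j$. Altogether,

$$\mu^\sharp(\{R<|y|\le2R\})\le C(1+a^m)\int_{R/4<|x|<4R}V.$$

Summing over dyadic annuli gives $\mathcal T(\mu^\sharp;R)\le C(1+a^m)\mathcal T(V;R/4)$. Now use (6.1). ∎

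**Proposition 6.2.** *If $\ell(\mu^\sharp)<\kappa<\infty$, then $\mu$ has a $C(1+\kappa)^m$-majorant $V$ with $\ell(V)\le C(\kappa+\kappa^m)$.*

*Proof.* Write $r(y)=r_\mu(y)$. Choose $R_0\ge2$ so that $\nu=\mu|_{\{|y|>R_0\}}$ and $d\tilde\nu=r(y)^{2s}d\nu$ satisfy

$$\mathcal T(\tilde\nu;R)\le\kappa\vartheta(R)\qquad\text{for all }R\ge1.$$

By differentiation of measures, $\limsup_{r\to0}r^{-d}\mu(\bar B_r(y))>0$ for $\mu$-a.e. $y$. Hence $r(y)>0$ for $\nu$-a.e. $y$.

*Step 1: spreading the mass.* Define

$$V_1(x)=\int\Big[k_{r(y)}(x-y)+r(y)^{2s}\omega_{r(y)}(x-y)\,\chi\Big(\frac{4(x-y)}{|y|}\Big)\Big]d\nu(y).$$

As a function of $x$, the bracket is supported in $\{|x-y|\le|y|/2\}$ and has integral at most $Cr(y)^{2s}$. Hence $V_1=0$ in $B_1$, $V_1\in X$ and $\ell(V_1)\le C\kappa$. By (2.1) and scaling,

$$\nu-LV_1\le C\int\omega_{r(y)}(x-y)\,d\nu(y)=C(f_1+f_2).$$

Here $f_1(x)$ is the integral over $E_x=\{|y|>R_0:|x-y|\le|y|/4\}$, and $f_2(x)$ is the rest. In the integral defining $f_2$ we have $|x-y|\ge c(\langle x\rangle+|y|)$. So (6.2), applied to $\tilde\nu$, gives

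$$f_2(x)\le C\kappa\vartheta(\langle x\rangle).$$

*Step 2: the near part.* We estimate $f_1$ by a splitting in the style of Hedberg [H]. Assume $E_x\ne\emptyset$. Then $|x|>1$, and $|y|\asymp|x|$ on $E_x$. For dyadic $r$ let $E_{x,r}=\{y\in E_x:r/2<r(y)\le r\}$. We claim that

$$\mu(E_{x,r}\cap B_r(z))\le C(1+\kappa)\Gamma(x,r)\qquad\text{for all }z.$$

Take a point $y$ in this set. If $2r\le|y|/20$, the mass is at most $\mu(\bar B_{2r}(y))<\Gamma(y,2r)$. Otherwise $r\asymp|x|$, and by (6.1)

$$\mu(E_{x,r})\le Cr^{-2s}\tilde\nu(E_x)\le C\kappa|x|^d\vartheta(|x|)\le C\kappa\Gamma(x,r).$$

This proves the claim.

It follows that $E_{x,r}$ contributes at most $C(1+\kappa)r^{-d}\Gamma(x,r)$ to $f_1(x)$. For any $\delta>0$, the points with $r(y)>\delta$ contribute at most $\delta^{-2s}V_1(x)$. Summing the geometric series over the remaining scales,

$$f_1(x)\le C(1+\kappa)\big(|x|^{-m\gamma}\delta^{2s}\big)^{1/(m-1)}+\delta^{-2s}V_1(x).$$

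For $\delta=|x|$ the last term can be omitted, so $f_1$ is locally bounded. Taking $\delta^{2s}=|x|^\gamma V_1(x)^{1/m'}$, or letting $\delta\to0$ if $V_1(x)=0$, gives

$$f_1\le C(1+\kappa)\rho V_1^{1/m}.$$

*Step 3: the far part.* Let $V_2=(\langle x\rangle^\gamma\vartheta(\langle x\rangle))^m$. In the three cases defining $\Lambda$, this function equals, respectively,

$$\langle x\rangle^{m\gamma},\qquad\langle x\rangle^{2s}(\log(e\langle x\rangle))^{-m'},\qquad\langle x\rangle^b.$$

In each case

$$\mathcal T(V_2;R)\le C\vartheta(R),\qquad|D^2V_2|\le C\langle x\rangle^{-2}V_2,\qquad\langle x\rangle^{-2s}V_2\le\vartheta(\langle x\rangle).$$

By (2.2) and (6.2), $|LV_2|\le C\vartheta(\langle x\rangle)$. Also $\vartheta(\langle x\rangle)\le C\rho V_2^{1/m}$.

*Step 4: conclusion.* Since $\mu-\nu$ has compact support, $\phi*(\mu-\nu)\le A\rho$ for some constant $A$. Set

$$V=V_1+\kappa^mV_2+k*(\mu-\nu)+A^m.$$

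Then $V\in X$, $\ell(V)\le C(\kappa+\kappa^m)$, and

$$\mu-LV\le Cf_1+C(\kappa+\kappa^m)\vartheta(\langle x\rangle)+A\rho=:\rho f.$$

The function $f$ is locally bounded, and the preceding steps give $f\le C(1+\kappa)^mV^{1/m}$. ∎

**Proof of Theorem 1, part 3.** Suppose a solution with trace $\mu$ exists on $(0,T)$, with $T<\infty$. Proposition 4.3, with $T'=\delta=T/3$, gives an $a$-majorant with $a^m=C/T$. By (4.2) and Proposition 6.1,

$$\ell(\mu^\sharp)\le C(1+T^{-1})\,T^{-1/(m-1)}.\tag{6.4}$$

This proves both "only if" statements. Conversely, Proposition 6.2 and (5.4) give

$$T(\mu)\ge c\,(1+\ell(\mu^\sharp))^{-m^2}.\tag{6.5}$$

The map $u\mapsto\lambda u(x,\lambda^{m-1}t)$ shows that $T(\lambda\mu)=\lambda^{1-m}T(\mu)$. By (6.5), $\ell(\mu^\sharp)\le1$ implies $T(\mu)\ge c$. By (6.4), $T(\mu)\ge C$ implies $\ell(\mu^\sharp)\le1$. Applying these two implications to $\mu/\lambda$ proves the lifespan estimate.

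Finally, suppose $\ell(\mu^\sharp)=0$. Proposition 6.2 gives $C$-majorants $V$ of $\mu$ with $\ell(V)$ arbitrarily small. For every $\lambda>0$, the function $\lambda V$ is a $C\lambda^{1/m'}$-majorant of $\lambda\mu$. Proposition 6.1 then gives $\ell((\lambda\mu)^\sharp)=0$. Hence $[\mu]=0$ and $T(\mu)=\infty$. ∎

**Proof of Corollary 2.** If $m\gamma<2s$, then $\vartheta=1$. So $\ell(\mu^\sharp)$ is $0$ when the stated integral is finite, and $\infty$ otherwise.

Let $m\gamma>2s$. Then $0<n_*<d$ and $\vartheta(R)=R^{n_*-d}$. Put $A=\limsup_{R\to\infty}R^{-n_*}\mu(B_R)$. Since $\mathcal T(\mu^\sharp;R)\le\int_{|y|>R}|y|^{-d}d\mu$, we have $\ell(\mu^\sharp)\le CA$.

For the converse, divide $\{R<|y|\le2R\}$ into at most $C$ sets of diameter at most $R/20$. If one of them has mass at least $CR^{n_*}$, then $r_\mu(y)=|y|/20$ on it, so its mass is at most $CR^d\mathcal T(\mu^\sharp;R)$. Summing over dyadic annuli gives $A\le C(1+\ell(\mu^\sharp))$.

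Applying both bounds to $\mu/\lambda$ gives $[\mu]\asymp A$. ∎

## 7. Signed measures: proof of Theorem 3

Assume $d>2s$.

*Step 1: smoothing.* We follow the Green function argument of [BV2]. Let $0\le f\in L^1_\rho\cap L^\infty$, $M=\|f\|_\rho$, $u=S(\cdot)f$ and $Y=\int_t^{2t}u^m$. By (5.2), $Y\ge ct\,u(t)^m$. Also $LY\le\rho u(t)$.

For $r\ge\langle x\rangle$ we have $\phi_r*Y(x)\le Cr^{\gamma-d}\|Y\|_\rho$. Moreover $k_r\le C|x|^{2s-d}$. Letting $r\to\infty$ in (2.3) therefore gives, for every $\delta>0$,

$$t\,u(t)^m\le C|\cdot|^{2s-d}*(\rho u(t))\le C\big(\|u(t)\|_\infty\delta^{2s-\gamma}+M\delta^{2s-d}\big).$$

Optimize in $\delta$. By density and the bound $|S(t)f|\le S(t)|f|$, every $f\in L^1_\rho$ satisfies

$$\|S(t)f\|_\infty\le Ct^{-\alpha}\|f\|_\rho^\beta,\qquad\alpha=\frac{d-\gamma}{(m-1)(d-\gamma)+2s-\gamma},\quad\beta=1-(m-1)\alpha>0.\tag{7.1}$$

*Step 2: description of $\mathcal S$.* We show that $\mathcal S$ consists exactly of the bounded curves in $L^1_\rho$ with

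$$u(t)=S(t-\tau)u(\tau),\qquad0<\tau<t.\tag{7.2}$$

Such curves belong to $\mathcal S$ by (7.1). Conversely, let $u\in\mathcal S$. For a.e. $\tau$, both $u$ and $v=S(\cdot-\tau)u(\tau)$ are bounded for $t>\tau$ and satisfy (4.5) with $\mu_\tau=\rho u(\tau)$. For $\delta>0$ put

$$w=u-v,\qquad Z=\int_\tau^t(u^m-v^m)-\delta(t-\tau).$$

Then $\rho w+LZ=0$ and $Z_t\le C_\tau w_+-\delta\le Kw_+^m$ for some constants $C_\tau$ and $K$. Proposition 3.3, with $F$ constant, gives $Z\le0$. Let $\delta\to0$ and exchange $u$ and $v$ to get $u=v$. So $u$ has a continuous representative satisfying (7.2).

*Step 3: finite nonnegative measures.* If $\nu\ge0$ is finite, then $\mathcal T(\nu^\sharp;R)\le R^{-d}\nu(\mathbb R^d)=o(\vartheta(R))$. By Theorem 1, $\nu$ is the trace of a unique global solution $U_\nu$.

The construction in Section 5 and (7.1) give

$$\|U_\nu(t)\|_\rho\le\nu(\mathbb R^d),\qquad\|U_\nu(t)\|_\infty\le Ct^{-\alpha}\nu(\mathbb R^d)^\beta.$$

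Thus $U_\nu\in\mathcal S$. Since $(m-1)\alpha<1$, we also have $\int_0^t\|U_\nu^m\|_\rho<\infty$. Testing (4.4) with $\chi(x/R)$ and using (5.1) gives $\|U_\nu(t)\|_\rho=\nu(\mathbb R^d)$. Hence the trace is attained narrowly.

*Step 4: there is no cancellation at $t=0$.* Let $u\in\mathcal S$. By (7.2) and order preservation, $S(t-\tau)u_+(\tau)\ge u_+(t)$. Consequently $S(t-\tau)u_+(\tau)$ increases as $\tau\downarrow0$. Its limit $p(t)$ in $L^1_\rho$ satisfies (7.2), together with

$$p\ge u_+,\qquad\|p(t)\|_\rho=\lim_{\tau\to0}\|u_+(\tau)\|_\rho.$$

Define $q$ from $u_-$ in the same way. Then

$$\|p(t)-u_+(t)\|_\rho+\|q(t)-u_-(t)\|_\rho\to0\qquad(t\to0).\tag{7.3}$$

By Theorem 1, $p=U_{\nu_1}$ and $q=U_{\nu_2}$ for finite measures $\nu_1,\nu_2$. So $\rho u_+(t)\to\nu_1$, $\rho u_-(t)\to\nu_2$ and $\rho u(t)\to\mu:=\nu_1-\nu_2$ narrowly.

At each point one of $u_+,u_-$ vanishes. Hence comparison gives

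$$U_{\nu_1\wedge\nu_2}\le\min\{p,q\}\le(p-u_+)+(q-u_-).$$

By (7.3) and conservation of mass, $\nu_1\wedge\nu_2=0$. Therefore $\nu_1=\mu_+$ and $\nu_2=\mu_-$, and

$$\|u(t)-U_{\mu_+}(t)+U_{\mu_-}(t)\|_\rho\to0\qquad(t\to0).\tag{7.4}$$

*Step 5: contraction and uniqueness.* For finite measures $\lambda_1,\lambda_2\ge0$, comparison and conservation of mass give

$$\|(U_{\lambda_1}-U_{\lambda_2})_+(t)\|_\rho\le\|(U_{\lambda_1}-U_{\lambda_1\wedge\lambda_2})(t)\|_\rho=(\lambda_1-\lambda_2)_+(\mathbb R^d).$$

Let $u,v\in\mathcal S$ correspond to $\mu,\nu$. By (7.2), $\|(u-v)_+(t)\|_\rho$ is nonincreasing in $t$. By (7.4), its limit as $t\to0$ is at most

$$(\mu_+-\nu_+)_+(\mathbb R^d)+(\nu_--\mu_-)_+(\mathbb R^d)=(\mu-\nu)_+(\mathbb R^d).$$

This proves the contraction estimate, and hence injectivity.

*Step 6: existence.* Given a finite signed measure $\mu$, put $p=U_{\mu_+}$, $q=U_{\mu_-}$ and

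$$u^\tau(t)=S(t-\tau)\big(p(\tau)-q(\tau)\big),\qquad t\ge\tau.$$

Then $-q\le u^\tau\le p$. For $\varphi\in C_c^\infty$,

$$\Big|\int\rho\big(u^\tau(t)-u^\tau(\tau)\big)\varphi\Big|\le C_\varphi\int_0^t\|p^m+q^m\|_\omega.$$

So $\rho u^\tau(t)\to\mu$ vaguely as $t\to0$ with $0<\tau\le t$. By lower semicontinuity of the total variation,

$$\|u^\tau(t)-u^t(t)\|_\rho\le\|(p-u^\tau_+)(t)\|_\rho+\|(q-u^\tau_-)(t)\|_\rho=|\mu|(\mathbb R^d)-\|u^\tau(t)\|_\rho\to0$$

in the same limit.

Since $S$ is a contraction, $u^\tau(t')$ is Cauchy in $L^1_\rho$ as $\tau\to0$, for each fixed $t'>0$. The limit $u$ is bounded in $L^1_\rho$ and satisfies (7.2) and (7.4). Thus $u\in\mathcal S$, and its initial measure is $\mu$. ∎
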